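\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator*{\vlim}{v-lim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rem}{\medskip\noindent{\bf Remark} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\noindent{\LARGE\bf Entropy production for free and interacting\\[3pt] evolutions in pAQFT}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small {\bf Abstract}.
We study the large time behaviour of the entropy production in the Fredenhagen--Lindner KMS states of a massive scalar field with polynomial interaction, in the adiabatic limit. Drago, Faldino and Pinamonti proved that its time average vanishes if the evolution is free. We show that, for an even interaction and to all orders, the entropy production itself decays at the optimal rate $t^{-3/2}$ and the state converges to a generalized Gibbs ensemble. For other interactions only a periodic term has to be added. In the second part we consider interacting evolutions. For even potentials the mean entropy production exists up to fourth order, where it is the Dirichlet form of the linearized Boltzmann--Nordheim operator. In particular it is strictly positive for the free KMS state evolved with the $\phi^4$ dynamics. Finally, we prove that the vanishing theorem extends to the evolution generated by a polynomial potential if and only if that potential has degree at most one.}

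\section{Introduction}

Fredenhagen and Lindner \cite{FL} constructed equilibrium states $\omega^{\beta,V}$ for a massive scalar field with interaction $V$ in perturbative algebraic quantum field theory (pAQFT). For these states Drago, Faldino and Pinamonti \cite{DFP2} defined a relative entropy and an entropy production, following the approach of Jak\v{s}i\'c and Pillet \cite{JP}. In this paper we determine the large time behaviour of these quantities when the interaction fills the whole space.

The entropy production of \cite{DFP2} involves three interactions: $V_1$ fixes the initial state, $V_2$ the evolution and $V_3$ the reference state. The main result there, Theorem 4.4, concerns the case $V_2=0$. It states that the time average of the entropy production per unit volume vanishes, and it follows from a bound on the relative entropy density which is uniform in time. Such a bound does not tell whether the entropy production tends to zero. Nor does it identify the steady state $\omega^+_{V_1}$, which is defined in \cite{DFP1} as an ergodic mean, and it is asked in \cite[Section 5]{DFP2} whether this state is a generalized Gibbs ensemble. The adiabatic limit for $V_2\neq0$ is not treated.

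For $V_2=0$ we answer both questions to all orders (Theorems \ref{th:state} and \ref{th:free}). Up to an error $O(t^{-3/2})$, the evolved state is a generalized Gibbs ensemble displaced by a spatially constant classical solution, which vanishes if $V_1$ is even. In that case the entropy production is $O(t^{-3/2})$, and the exponent is optimal.

One would then like to have the vanishing theorem for every $V_2$. We show that it is false for every polynomial potential of degree at least two (Theorem \ref{th:dichotomy}), and for even interactions we compute what replaces it (Theorem \ref{th:boltzmann}). At second order in $V_2$, and to all orders in $V_1$ and $V_3$, the mean entropy production is a Boltzmann--Nordheim collision integral evaluated on the generalized Gibbs ensemble. If the three interactions are potentials with a common coupling constant $\lambda$, we obtain an explicit term of order $\lambda^4$ which does not depend on the cutoff functions. In general the time average does not exist at the next order.

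Several ideas used below have appeared in other settings. The relaxation of clustering states to Gaussian ones under a free evolution goes back to Lanford and Robinson \cite{LR}. See \cite{DKKS} for the classical Klein--Gordon field and \cite{GEF} for lattice fermions. The work closest to Theorem \ref{th:state} is that of Sotiriadis and Martelloni \cite{SM}, who derived the generalized Gibbs ensemble for the quantum Klein--Gordon field from the cluster property of an interacting ground state, and who also noticed the oscillating one-point function. Here the statement is proved for the renormalized thermal states of \cite{FL}, with a rate, and on observables as singular as those entering the relative entropy.

The appearance of the collision integral at second order is classical in kinetic theory \cite{Hu,HoL,ESY,LS}, and it is studied for the relativistic scalar field in \cite{HL}. Our task is to control the contributions of the initial correlations at all orders, and of the terms which do not conserve the particle number. Within pAQFT, Hack and Verch \cite{HV} found a vanishing entropy production for steady states obtained from two heat baths. Secular growth of expectation values is exhibited in \cite{DFP1,GPS}, and its absence is proved there for spatially compact interactions.

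The rest of this introduction fixes the setting. Section \ref{se:corr} describes the correlation functions of $\omega^{\beta,V}$, and Section \ref{se:ad} deals with the adiabatic limit. The free evolution is treated in Section \ref{se:free} and the interacting ones in Section \ref{se:int}. After a short conclusion, two appendices contain the estimates on oscillatory integrals.

\subsection{The perturbative setting}

We work on four dimensional Minkowski space $M$, with $kx=-k^0x^0+\bk\cdot\bx$, mass $m>0$ and inverse temperature $0<\beta<\infty$. Put $w(\bk)=\sqrt{\bk^2+m^2}$ and $\langle t\rangle=\sqrt{1+t^2}$. Let $\Hm=\{k^0=\pm w(\bk)\}$ be the two-sheeted mass shell, with the measure $d\sigma=(2\pi)^{-3}d\bk/2w$ on each sheet. A function on $\Hm^j$ is called Schwartz if it is a Schwartz function of the spatial momenta on each component. The free KMS state $\omega^\beta$ has the two-point function
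\[
\omega_2^\beta(x,y)=\int_\Hm d\sigma(k)\,b(k)e^{ik(x-y)},\qquad b(k)=|1-e^{-\beta k^0}|^{-1},
\]
and $b(-k)=e^{-\beta k^0}b(k)=b(k)-\sgn k^0$. On $\Hm^j$ we set
\[
d\Pi_j=(2\pi)^3\delta\Big(\sum_i\bk_i\Big)\prod_i d\sigma(k_i),\qquad \Omega=\sum_i k_i^0 .
\]

Let $\A$ be the $*$-algebra of compactly supported polynomial microcausal functionals, with the product $\star$ defined by $\omega_2^\beta$, see \cite{BDF,DFP2}. Thus $\omega^\beta(X)=X(0)$, and Wick ordering refers to $\omega^\beta$. Translations act by $(\alpha_xX)(\phi)=X(\phi(\cdot+x))$. We write
\[
\hat X_j(k_1,\dots,k_j)=\langle X^{(j)}(0),e^{i\sum k_ix_i}\rangle .
\]
This function and its derivatives are polynomially bounded. By microcausality they decrease rapidly in a conic neighbourhood of $\big((\overline V{}^+)^j\cup(\overline V{}^-)^j\big)\setminus\{0\}$, where $\overline V{}^\pm$ are the closed light cones.

An {\bf interaction} is $V^h=\lambda\int\chi(x^0)h(\bx)\mathcal L(x)\,dx$, where $\mathcal L$ is a real polynomial in $\phi$ and its derivatives with constant coefficients. The smooth real function $\chi$ is fixed. It vanishes in the far past and equals $1$ near $[0,\infty)$. We put $\rho(\Omega)=\int\dot\chi(t)e^{i\Omega t}dt$. We call $V$ a {\bf potential} if $\mathcal L=P(\phi)$ contains no derivatives, and {\bf even} if $\mathcal L$ is invariant under $\phi\mapsto-\phi$. Time ordered products obey the usual axioms \cite{HW} and commute with translations and with $\phi\mapsto-\phi$. The Bogoliubov map is denoted by $R_V$. Signs are as in \cite{FL}, so that the field equation for a potential is $(-\Box+m^2)\phi+\lambda\chi hP'(\phi)=0$.

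The generator of the cocycle relating free and interacting evolution is $K^h=R_{V^h}(\dot V^h)$, where $\dot V^h$ is $V^h$ with $\dot\chi$ in place of $\chi$. Fix a real $f\in C_c^\infty(\R^3)$ with $\int f=1$. Then
\[
K^h=\int H^h(\bx)\,d\bx,\qquad H^h(\bx):=R_{V^h}\big(\dot V^{hf(\cdot-\bx)}\big).
\]
By causality there is $R>0$ such that $H^h(\bx)$ is supported within distance $R$ from $(0,\bx)$ and depends only on the restriction of $h$ to the ball of radius $R$ around $\bx$. If $h=1$ on that ball, then $H^h(\bx)=\alpha_\bx H$ for a fixed selfadjoint $H\in\lambda\A[[\lambda]]$, which is even if $V$ is even. With the derivation
\[
D_HX:=i\int[\alpha_\bx H,X]_\star\,d\bx ,
\]
the interacting evolution for $h=1$ is \cite{FL}
\begin{equation}\label{eq:dyson}
\alpha^V_t=\alpha_t+\sum_{r\geq1}\int_{s_0+\dots+s_r=t}\alpha_{s_0}D_H\alpha_{s_1}\cdots D_H\alpha_{s_r},\qquad t\geq0 .
\end{equation}
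Here and below $s_i\geq0$ and the measure is $ds_1\cdots ds_r$. For $t\geq0$ and local $F$ supported in $\{x^0>0\}$ one has $\alpha_t^VR_V(F)=R_V(\alpha_tF)$.

All limits and estimates in this paper are meant order by order in the coupling constants.

\subsection{KMS states and entropy production}

The symbol $\vlim$ denotes the limit along van Hove sequences $h_n$. These satisfy $0\leq h_n\leq1$, $h_n=1$ for $|\bx|<n$ and $h_n=0$ for $|\bx|>n+1$, and we take each derivative of $h_n$ to be bounded uniformly in $n$. By \cite{FL}, the KMS states $\omega^{\beta,V^h}$ converge to the $\alpha^V_t$-invariant state
\begin{equation}\label{eq:kms}
\omega^{\beta,V}(X)=\sum_{r\geq0}(-1)^r\int_{0\leq u_1\leq\dots\leq u_r\leq\beta}\!\!du\int_{\R^{3r}}d\bx\;
\omega^{\beta,c}\big(X\otimes\alpha_{iu_1,\bx_1}H\otimes\dots\otimes\alpha_{iu_r,\bx_r}H\big),
\end{equation}
where $\omega^{\beta,c}$ denotes the connected functions of $\omega^\beta$, and the term $r=0$ is $\omega^\beta(X)$.

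Let $V_1,V_2,V_3$ have the same compactly supported cutoff $h$. The relative entropy $\mathcal S$ and the entropy production $\mathcal E$ of \cite[Definitions 2.1 and 4.1]{DFP2} satisfy
\begin{align}
\Sigma^h(t):=\int_0^t\mathcal E^{V_2}_{V_3}(\omega^{\beta,V_1}\circ\alpha_s^{V_2})\,ds
&=\mathcal S(\omega^{\beta,V_1}\circ\alpha_t^{V_2},\omega^{\beta,V_3})-\mathcal S(\omega^{\beta,V_1},\omega^{\beta,V_3})\notag\\
&=\beta\,\omega^{\beta,V_1}\big((\alpha_t^{V_2}-\mathrm{id})(K_3^h-K_2^h)\big),\label{eq:balance}
\end{align}
see \cite[Proposition 4.2]{DFP2}. No other property of $\mathcal S$ or $\mathcal E$ will be needed.

\section{Correlation functions of interacting KMS states}\label{se:corr}

All the expectation values we shall meet are sums over graphs, and we first show that the integrands are Schwartz functions. The argument is based on the proof of \cite[Theorem 4]{FL}. We add the observation that one vertex may be exempted from microcausality.

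Consider a graph with linearly ordered vertices. Each line $l$ carries a momentum $k_l$ on a prescribed sheet of $\Hm$. An internal line goes from a vertex $s(l)$ to a later vertex $r(l)$, and an external line leaves one vertex. Let $k_v$ be the list of the $k_l$ of the lines leaving $v$ and of the $-k_l$ of the lines entering $v$.

\begin{proposition}\label{pr:schwartz}
Let $\mathsf D$ be the set of the lines which are external or on the lower sheet. Let $W(k)$ be smooth, and assume that for each derivative of $W$ there is $L$ such that this derivative is $O(\langle k\rangle^L\langle k_{\mathsf D}\rangle^{-N})$ for all $N$. Let $a_v$ be compactly supported distributions, all but at most one of them microcausal. Then $W(k)\prod_v\hat a_v(k_v)$ is a Schwartz function. The conclusion is uniform for families which obey the assumed estimates uniformly.
\end{proposition}

\begin{proof}
Derivatives of the product are sums of products of the same kind, so it suffices to prove rapid decrease. It is enough to do this along sequences with $|k|\to\infty$ and $k/|k|\to\kappa\neq0$. All factors are polynomially bounded, hence we only need one which decreases rapidly.

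If $\kappa_{\mathsf D}\neq0$, this factor is $W$. Otherwise every line with $\kappa_l\neq0$ is internal and has $\kappa_l\in\overline V{}^+$. Let $v$ be the first and $v'$ the last vertex touched by such lines, so that $v\neq v'$. These lines can only leave $v$ and can only enter $v'$. Hence $\kappa_v\neq0$ has all its entries in $\overline V{}^+$, and $\kappa_{v'}\neq0$ has all its entries in $\overline V{}^-$. At least one of $a_v$, $a_{v'}$ is microcausal, and it provides the required factor. The argument is unchanged if the member of the family varies along the sequence.
\end{proof}

For $0\leq u_1\leq\dots\leq u_r\leq\beta$ and $x_v\in M$, the function $\omega^{\beta,c}(\bigotimes_v\alpha_{iu_v}\alpha_{x_v}X_v)$ is a finite sum, over connected graphs and with the usual symmetry factors, of the integrals
\begin{equation}\label{eq:graph}
\int\prod_l d\sigma(k_l)\,e^{ik_l(x_{s(l)}-x_{r(l)})}\,\Phi_u(k),\qquad
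\Phi_u(k)=\prod_l b(k_l)e^{-k_l^0(u_{r(l)}-u_{s(l)})}\prod_v\hat X_v(k_v).
\end{equation}

\begin{proposition}\label{pr:connected}
The function $\Phi_u$ is Schwartz, uniformly in $u$. This remains true if one of the factors $\hat X_v$ is omitted.
\end{proposition}

\begin{proof}
One of the gaps $u_2-u_1,\dots,u_r-u_{r-1},\beta+u_1-u_r$ is at least $\beta/r$. If it is $u_{v+1}-u_v$, move the vertices $1,\dots,v$ to the end, add $\beta$ to their $u$, and reverse the lines which join them to the other vertices. This does not change $\Phi_u$, because $b(k)e^{-k^0u}=b(-k)e^{k^0(\beta-u)}$. We may thus assume $0\leq u_{r(l)}-u_{s(l)}\leq\beta-\beta/r$ for all $l$. The weight of a line and its derivatives are then bounded on the upper sheet and are $O(e^{-\beta w/r})$ on the lower one. Proposition \ref{pr:schwartz} applies.
\end{proof}

Since the graph is connected, \eqref{eq:graph} decreases rapidly in the relative spatial positions. Integration over them imposes conservation of spatial momentum at every vertex.

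\begin{definition}\label{def:packet}
A {\bf packet} of degree $j\geq1$ is a smooth function on $M^j$ of the form
\[
C(x_1,\dots,x_j)=\int d\Pi_j\;c(k)\,e^{i\sum k_ix_i},\qquad c\in\mathscr S(\Hm^j).
\]
A linear functional on $\A$ is {\bf regular} if it is a finite linear combination of functionals $X\mapsto\langle X^{(j)}(0),C^1\otimes\dots\otimes C^r\rangle$, where $r\geq0$ and the $C^i$ are packets of total degree $j$. It is {\bf even} if only packets of even degree occur.
\end{definition}

\begin{proposition}\label{pr:cumulants}
For every interaction $V$,
\begin{equation}\label{eq:cumulants}
\omega^{\beta,V}(X)=\exp\Big(\sum_{j\geq1}\frac1{j!}\Big\langle C_j,\frac{\delta^j}{\delta\phi^j}\Big\rangle\Big)X\Big|_{\phi=0},
\end{equation}
where $C_j=O(\lambda)$ is a formal series of real symmetric packets of degree $j$. At each order only finitely many $C_j$ are nonzero, so the coefficients of $\omega^{\beta,V}$ are regular. If $V$ is even, then $C_j=0$ for odd $j$.
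\end{proposition}

\begin{proof}
In \eqref{eq:kms} replace the simplex by $[0,\beta]^r$, with a factor $1/r!$ and with the entries arranged by increasing $u$. Expand in graphs and delete the vertex $X$. The original graph is connected exactly when each remaining component was joined to $X$. The weights and the integrals over $u$ and $\bx$ factorize over these components.

Apply Proposition \ref{pr:connected} to the graph formed by one component and the vertex $X$, omitting the factor $\hat X$. After integration over $u$, $\bx$ and the internal momenta, a component joined to $X$ by $j$ lines gives a packet of degree $j$. Let $C_j$ be the sum over all components with $j$ labelled legs. It is a finite sum at each order, because $H=O(\lambda)$ has polynomial coefficients. The exponential formula for labelled graphs now gives \eqref{eq:cumulants}.

The $C_j$ are real because $\omega^{\beta,V}$ is hermitian. If all the vertices of a component have even degree, then the number of its legs is even.
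\end{proof}

\section{Adiabatic limits}\label{se:ad}

The density of \eqref{eq:balance} is constructed in \cite[Section 3]{DFP2} for $V_2=0$. We need it for three arbitrary interactions.

\begin{proposition}\label{pr:density}
Let $I(h)=\int h\,d\bx$. For every $t\geq0$,
\begin{equation}\label{eq:sigma}
\Sigma(t):=\vlim_{h\to1}\frac{\Sigma^h(t)}{I(h)}=\beta\,\omega^{\beta,V_1}\big((\alpha_t^{V_2}-\mathrm{id})(H_3-H_2)\big).
\end{equation}
\end{proposition}

\begin{proof}
Insert in \eqref{eq:balance} the expansions \eqref{eq:dyson} and \eqref{eq:kms} with cutoff $h_n$. In a nested commutator, the graphs which do not connect all the entries cancel. Hence each order is a finite sum of connected functions of translates of the $H_i^{h_n}(\bx_v)$, integrated over bounded real and imaginary times and over all the $\bx_v$.

By the Wick expansion, the kernels of $\alpha_{-\bx}H_i^{h_n}(\bx)$ arise from translation invariant distributions multiplied by cutoffs which range in a bounded subset of $C_c^\infty$. Their Fourier transforms and the derivatives of these are therefore $O(\langle k\rangle^L\langle\sum k_i\rangle^{-N})$ for all $N$, uniformly in $n$ and $\bx$. By Proposition \ref{pr:connected} the integrand decreases rapidly in the differences of the $\bx_v$, uniformly in $n$. It vanishes if some $|\bx_v|>n+1+R$, and it equals the translation invariant integrand for $h=1$ if all $|\bx_v|<n-R$. Thus $\Sigma^{h_n}(t)$ equals $I(h_n)$ times the right hand side of \eqref{eq:sigma}, up to $O(n^2)$.
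\end{proof}

\begin{definition}
The {\bf entropy production} per unit volume at time $t$ is $\dot\Sigma(t)$. The {\bf mean entropy production} is
\[
e(V_1,V_2,V_3):=\lim_{t\to\infty}\frac{\Sigma(t)}t ,
\]
at those orders at which the limit exists.
\end{definition}

In this notation, \cite[Theorem 4.4]{DFP2} states that $e(V_1,0,V_3)=0$.

\section{Entropy production of the free evolution}\label{se:free}

For a real, even Schwartz function $\nu$ on $\Hm$ put
\[
C^\nu(x,y)=\int d\sigma\,\nu(k)e^{ik(x-y)},\qquad
\gamma_\nu=\exp\Big(\frac12\Big\langle C^\nu,\frac{\delta^2}{\delta\phi^2}\Big\rangle\Big),\qquad
\omega_\nu(X)=(\gamma_\nu X)(0).
\]
The map $\gamma_\nu$ intertwines $\star$ with the product in which $b$ is replaced by $b_\nu:=b+\nu$. Hence $\omega_\nu$ is the stationary quasi-free functional with occupation numbers $n(\bk)=(e^{\beta w}-1)^{-1}+\nu(w,\bk)$. If $\nu=O(\lambda)$ is a formal series, $\omega_\nu$ is the {\bf generalized Gibbs ensemble} in which the mode $\bk$ has inverse temperature $w^{-1}\log(1+1/n(\bk))$.

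Let $\mathcal P$ be the plane of real, spatially constant solutions of the free equation, spanned by $\cos mx^0$ and $\sin mx^0$. For $\varphi\in\mathcal P$ put $\varphi_t=\varphi(\cdot+t)$.

\begin{theorem}\label{th:state}
For every interaction $V$ there are formal series $\nu=O(\lambda)$ of real even Schwartz functions and $\varphi\in\lambda\mathcal P[[\lambda]]$ such that, for all $X\in\A[[\lambda]]$,
\begin{equation}\label{eq:asymptotic}
\omega^{\beta,V}(\alpha_tX)=(\gamma_\nu X)(\varphi_t)+O(\langle t\rangle^{-3/2}).
\end{equation}
In particular, the ergodic mean of $\omega^{\beta,V}\circ\alpha_t$ is
\[
\omega_V^+(X)=\frac m{2\pi}\int_0^{2\pi/m}(\gamma_\nu X)(\varphi_t)\,dt .
\]
The following conditions are equivalent: a) $\varphi=0$; b) $\omega^{\beta,V}\circ\alpha_t$ converges as $t\to\infty$; c) $\omega^+_V$ is quasi-free. They hold if $V$ is even, and they imply $\omega_V^+=\omega_\nu$.
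\end{theorem}

\begin{proof}
The state $\omega^{\beta,V}\circ\alpha_t$ is given by \eqref{eq:cumulants} with the kernel $c_j$ of $C_j$ replaced by $e^{-i\Omega t}c_j$. The first packet $\varphi:=C_1$ lies in $\lambda\mathcal P[[\lambda]]$. The part of $C_2$ in which $k_1$ and $k_2$ lie on opposite sheets has $\Omega=0$. It equals $C^\nu$ with
\begin{equation}\label{eq:nu}
\nu(k)=\frac{c_2(k,-k)}{2|k^0|}.
\end{equation}
By Proposition \ref{pr:dispersion}, the rest of $C_2$ becomes $O(\langle t\rangle^{-3/2})$, and $C_j$ becomes $O(\langle t\rangle^{-3(j-2)/2})$ for $j\geq3$. These bounds hold for all derivatives, uniformly for $x$ in compact sets, because the functions $c_j\,\partial_x^\gamma e^{i\sum k_ix_i}$ then stay bounded in $\mathscr S$. As the $X^{(j)}(0)$ are compactly supported distributions, \eqref{eq:asymptotic} follows. The function $C^\nu$ is a limit of real symmetric functions, so $\nu$ is real and even.

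Clearly a) implies b) and c). Suppose $\varphi\neq0$, and choose a real test function $F$ with $\int F\varphi_t=a_1\cos mt+a_2\sin mt$ not identically zero. Then $\omega^{\beta,V}(\alpha_t\phi(F))$ has no limit, and the fourth cumulant of $\phi(F)$ in $\omega_V^+$ is $-\frac38(a_1^2+a_2^2)^2\neq0$. Finally, $C_1=0$ for even $V$.
\end{proof}

For a potential $P$ we have, on $\sum\bk_i=0$,
\begin{equation}\label{eq:H1}
\hat H_j(k)=\lambda P^{(j)}(0)\,\rho(-\Omega)+O(\lambda^2).
\end{equation}
The term $r=1$ of \eqref{eq:kms} gives
\begin{equation}\label{eq:first}
c_j(k)=-\frac{1-e^{-\beta\Omega}}{\Omega}\,\hat H_j(-k)\prod_ib(k_i)+O(\lambda^2),\qquad
\nu(k)=-\lambda\beta P''(0)\,\frac{b(k)b(-k)}{2|k^0|}+O(\lambda^2).
\end{equation}
The number $\lambda P''(0)$ is the first order thermal correction to $m^2$. From now on we write
\[
\Delta_\nu(k_1,\dots,k_j):=\prod_ib_\nu(k_i)-\prod_ib_\nu(-k_i).
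\]

\begin{theorem}\label{th:free}
Let $V_2=0$, let $V_1,V_3$ be arbitrary interactions, and let $\nu,\varphi$ be associated with $V_1$. Define the periodic function $q(t)=\beta(\gamma_\nu H_3)(\varphi_t)-\beta\omega^{\beta,V_1}(H_3)$.
\begin{itemize}
\item[a)] $\Sigma(t)=q(t)+O(t^{-3/2})$ and $\dot\Sigma(t)=\dot q(t)+O(t^{-3/2})$.
\item[b)] If $V_1$ is even, then $\dot\Sigma(t)=O(t^{-3/2})$ and
$\int_0^\infty\dot\Sigma\,dt=\beta\,\omega^+_{V_1}(H_3)-\beta\,\omega^{\beta,V_1}(H_3)$.
\item[c)] If $V_1,V_3$ are even potentials, the coefficient of $\lambda^2$ in $\dot\Sigma(t)$ is
\[
\frac{\beta P_1''(0)P_3''(0)\coth(\beta m/2)\,|\rho(2m)|^2}{32\,\pi^{3/2}m^{1/2}}\;\frac{\sin(2mt+3\pi/4)}{t^{3/2}}+O(t^{-5/2}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For a) and b), apply \eqref{eq:asymptotic} to $H_3$ and to $\frac d{dt}\alpha_tH_3|_{t=0}\in\A[[\lambda]]$. By \eqref{eq:sigma}, \eqref{eq:H1} and \eqref{eq:first}, the coefficient in c) is
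\[
\beta\sum_j\frac{P_1^{(j)}(0)P_3^{(j)}(0)}{j!}\int d\Pi_j\;\Delta_0\,|\rho(\Omega)|^2\sin\Omega t .
\]
The terms with $j\geq4$ are $O(t^{-3})$ by Proposition \ref{pr:dispersion}. The term $j=2$ is
\[
\beta P_1''(0)P_3''(0)\int\frac{d\bk}{(2\pi)^3}\,\frac{\coth(\beta w/2)}{4w^2}\,|\rho(2w)|^2\sin 2wt .
\]
The only critical point of $2w=2m+\bk^2/m+\dots$ is $\bk=0$, and the stationary phase formula gives the claim.
\end{proof}

\rem If $\chi$ is monotone and the switching lasts less than $\pi/2m$, then $\rho(2m)\neq0$. The exponent $3/2$ is therefore optimal. It is attained by the interaction $\phi^4/4!$, Wick ordered with respect to the vacuum, for which
\begin{equation}\label{eq:phi4}
P^{(4)}(0)=1,\qquad P''(0)=\frac12\int\frac{d\bk}{(2\pi)^3}\frac1{w\,(e^{\beta w}-1)}>0 .
\end{equation}

\section{Entropy production of interacting evolutions}\label{se:int}

\subsection{The collision term}

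We compute the time averages of the first terms of \eqref{eq:dyson}. The starting point is the following cancellation, which expresses that occupation numbers do not drift at first order.

\begin{proposition}\label{pr:nodrift}
Let $\eta$ be an even regular functional and let $H,B\in\A$ be even. Then $\eta\circ\alpha_s$ and $\eta\circ D_H$ are even and regular, and
\[
\lim_{r\to\infty}\lim_{s\to\infty}\eta(\alpha_sD_H\alpha_rB)=0 .
\]
\end{proposition}

\begin{proof}
The claim on $\eta\circ\alpha_s$ is clear. Expand $\eta(D_HX)$ in graphs with vertices $H$ and $X$, whose external lines end on the packets of $\eta$. The graphs without lines between $H$ and $X$ cancel. In the others, consider $H$ together with the packets attached to it. By Proposition \ref{pr:schwartz}, with $X$ as the exceptional vertex, this part becomes a packet after integration over the position of $H$. Its degree is even. Hence $\eta\circ D_H$ is even and regular.

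As in the proof of Theorem \ref{th:state}, only the stationary parts of the packets of degree two survive in $\lim_s\eta\circ\alpha_s$. This limit is therefore a linear combination of functionals
\[
\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\,\omega_{\epsilon_1\nu_1+\dots+\epsilon_n\nu_n}\big|_{\epsilon=0},\qquad n\geq0,
\]
with $\nu_i$ real and even. On $D_H\alpha_rB$ the dependence on $\epsilon$ is polynomial, of degree bounded independently of $r$. So it suffices to show that $\omega_\nu(D_H\alpha_rB)\to0$ for each $\nu$. With $X^\nu:=\gamma_\nu X$,
\[
\omega_\nu(D_H\alpha_rB)=i\sum_{j=2,4,\dots}\frac1{j!}\int d\Pi_j\;\hat H^\nu_j(k)\hat B^\nu_j(-k)\,\Delta_\nu(k)\,e^{i\Omega r}.
\]
The amplitudes are Schwartz by Proposition \ref{pr:schwartz}, and $\Delta_\nu(k,-k)=0$. By Proposition \ref{pr:dispersion} the sum is $O(r^{-3/2})$.
\end{proof}

For $j\geq4$ define the collision measure $d\Gamma_j=(2\pi)^4\delta(\sum k_i)\prod d\sigma(k_i)$ by
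\[
\int d\Gamma_j\,\Phi:=\int_\R ds\int d\Pi_j\;\Phi\,e^{i\Omega s},\qquad\Phi\in\mathscr S(\Hm^j).
\]
The integral over $s$ converges absolutely by Proposition \ref{pr:dispersion}. Thus the image of $\Phi\,d\Pi_j$ under $\Omega$ has a continuous density, and the right hand side is $2\pi$ times its value at zero. It follows that $d\Gamma_j$ is a positive tempered measure supported on $\sum k_i=0$. Where the velocities $\bk_i/k_i^0$ are not all equal, the restriction of $\Omega$ to $\sum\bk_i=0$ has nonzero gradient, so there $d\Gamma_j$ is a strictly positive surface measure.

For even $H,B$ set
\begin{equation}\label{eq:collision}
\mathcal B_\nu(H,B):=\frac12\sum_{j\geq4}\frac1{j!}\int d\Gamma_j\;|\hat H_j^\nu|^2\,\Delta_\nu\sum_{i=1}^j\varepsilon(k_i),\qquad
\varepsilon(k):=\frac{\hat B_2^\nu(k,-k)}{2k^0}.
\end{equation}
This is the Boltzmann--Nordheim collision integral for the occupation numbers of $\omega_\nu$, with amplitudes $\hat H_j^\nu$, tested against $\varepsilon$. For instance, if $j=4$ the factor $\Delta_\nu$ has the familiar form $(1+n_1)(1+n_2)n_3n_4-n_1n_2(1+n_3)(1+n_4)$.

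\begin{proposition}\label{pr:second}
Let $V$ be an even interaction, with $\nu$ as in Theorem \ref{th:state}. Let $H=H^*$ and $B$ be even formal series with coefficients in $\A$, and put
\[
F_1=\omega^{\beta,V}(\alpha_{s_0}D_H\alpha_{s_1}B),\qquad
F_2=\omega^{\beta,V}(\alpha_{s_0}D_H\alpha_{s_1}D_H\alpha_{s_2}B).
\]
Then, to all orders,
\[
\lim_{t\to\infty}\frac1t\int_{s_0+s_1=t}F_1=0,\qquad
\lim_{t\to\infty}\frac1t\int_{s_0+s_1+s_2=t}F_2=\mathcal B_\nu(H,B).
\]
\end{proposition}

\begin{proof}
Let $L_i$ denote the limit $s_i\to\infty$. Proposition \ref{pr:nodrift} gives $L_1L_0F_1=0$. Applied to the observable $D_H\alpha_{s_2}B$ it gives $L_1L_0F_2=0$. Applied to the functional $\omega^{\beta,V}\circ\alpha_{s_0}\circ D_H$ it gives $L_2L_1F_2=0$. By Proposition \ref{pr:averages} the first limit in the statement vanishes, and the second equals $\int_0^\infty G(s)\,ds$, where
\[
G(s)=(L_2L_0F_2)(s)=\lim_{r\to\infty}\omega_\nu(D_H\alpha_sD_H\alpha_rB).
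\]

Expand the last expectation value in graphs with weights $b_\nu$. The vertices $1,2,3$ carry $H^\nu,H^\nu,B^\nu$ at the times $0,s,s+r$. Let $l_{ab}$ be the number of lines between $a$ and $b$. The inner commutator forces $l_{23}\geq1$.

Suppose $l_{a3}\geq2$ for $a=1$ or $a=2$. By Proposition \ref{pr:bundle} the graph tends to zero as $r\to\infty$, unless these lines are a pair with momenta $k,-k$ whose removal disconnects the graph. The weight $b_\nu(k)b_\nu(-k)$ of such a pair does not depend on the order of its endpoints. If $a=2$, the graph thus cancels in the inner commutator. If $a=1$, then necessarily $l_{12}=0$, and it cancels in the outer one.

As all degrees are even, we are left with $l_{13}=l_{23}=1$ and $l_{12}=j-1$, with $j$ even. The two lines at the vertex $3$ have opposite spatial momenta. If they lie on the same sheet, the factor $e^{\pm2iwr}$ makes the graph tend to zero. In the remaining case, let $k_1,\dots,k_j$ be the momenta leaving the vertex $1$, with $k_1$ going to the vertex $3$. Then the line from $2$ to $3$ carries $-k_1$, and its integration gives $1/2|k_1^0|$. The inner commutator gives $b_\nu(-k_1)-b_\nu(k_1)=-\sgn k_1^0$ and the outer one gives $\Delta_\nu(k)$. There is also a factor $i^2/(j-1)!$, and $\hat H^\nu_j(-k)=\overline{\hat H^\nu_j(k)}$. After symmetrization,
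\[
G(s)=\sum_{j=2,4,\dots}\frac1{j!}\int d\Pi_j\;|\hat H_j^\nu|^2\,\Delta_\nu\sum_i\varepsilon(k_i)\;e^{i\Omega s}.
\]
Both $\Delta_\nu$ and $\varepsilon$ are odd under $k\mapsto-k$, so each term is even in $s$ and $\int_0^\infty=\frac12\int_\R$. For $j=2$ the amplitude is supported in $|\Omega|\geq2m$. That term is then the derivative of a function vanishing at $s=\pm\infty$, and its integral is zero. The other terms give \eqref{eq:collision}.
\end{proof}

\begin{theorem}\label{th:boltzmann}
Let $V_1,V_2,V_3$ be even interactions, and let $\nu_i$ be associated with $V_i$.
\begin{itemize}
\item[a)] Give $V_2$ an independent coupling constant $g$. The mean entropy production exists up to order $g^2$ and to all orders in $\lambda$, and
\[
e(V_1,V_2,V_3)=\beta\,\mathcal B_{\nu_1}(H_2,H_3)\mod g^3 .
\]
\item[b)] Let the $V_i$ be potentials with the same coupling constant $\lambda$, and put $\mu_i=P_i''(0)$. The mean entropy production exists up to order $\lambda^4$, and
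\begin{equation}\label{eq:fourth}
e(V_1,V_2,V_3)=\lambda^4\,\frac{\beta^2}8\,(\mu_1-\mu_2)(\mu_3-\mu_2)\sum_{j\geq4}\frac{P_2^{(j)}(0)^2}{j!}\,J_j\mod\lambda^5,
\end{equation}
where
\[
J_j=\int d\Gamma_j\,\Big(\sum_i\frac1{k_i^0}\Big)^2\prod_ib(k_i).
\]
For every even $j\geq4$ one has $0<J_j<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
$a)$ Put $B=H_3-H_2$ and insert \eqref{eq:dyson} in \eqref{eq:sigma}. The terms with $r\geq3$ are $O(g^3)$, and the term without $D_{H_2}$ is bounded by Theorem \ref{th:state}. By Proposition \ref{pr:second} the limit is $\beta\mathcal B_{\nu_1}(H_2,B)$ modulo $g^3$. Finally, $\mathcal B_{\nu_1}(H_2,H_2)=O(g^3)$.

$b)$ Since $\omega^{\beta,V_2}$ is invariant under $\alpha_t^{V_2}$,
\[
\Sigma(t)=\beta\,(\omega^{\beta,V_1}-\omega^{\beta,V_2})(\alpha_t^{V_2}B-B).
\]
Both $B$ and the difference of the states are $O(\lambda)$. Hence the terms of \eqref{eq:dyson} with $r\geq3$ now contribute only from order $\lambda^5$ on. Proposition \ref{pr:second}, applied to both states, gives
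\[
e(V_1,V_2,V_3)=\beta\,\mathcal B_{\nu_1}(H_2,B)-\beta\,\mathcal B_{\nu_2}(H_2,B)\mod\lambda^5 .
\]
We evaluate the integrands on $\sum k_i=0$. As $\rho(0)=1$, equation \eqref{eq:H1} shows that the amplitude is $\lambda P_2^{(j)}(0)+O(\lambda^2)$ and that $\varepsilon(k)=\lambda(\mu_3-\mu_2)/2k^0+O(\lambda^2)$. Moreover $\prod b(k_i)=\prod b(-k_i)$ there. So \eqref{eq:first} gives, for $a=1,2$ and up to $O(\lambda^2)$,
\[
\Delta_{\nu_a}=\prod_ib(k_i)\,\sum_i\nu_a(k_i)\Big(\frac1{b(k_i)}-\frac1{b(-k_i)}\Big)
=\frac{\lambda\beta\mu_a}2\prod_ib(k_i)\,\sum_i\frac1{k_i^0}.
\]
This proves \eqref{eq:fourth}.

The integrand of $J_j$ coincides on $\Omega=0$ with a Schwartz function, namely its product with $|\rho(\Omega)|^2$. Hence $J_j<\infty$. For positivity it suffices to find a point with $\sum k_i=0$, with velocities not all equal and with $\sum1/k_i^0\neq0$. Take $\bp\neq0$ and $E=(m+w(\bp))/2$. By strict convexity $w(\bp/2)<E$, so there is $\bq\perp\bp$ with $w(\bp/2\pm\bq)=E$. Put
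\[
k_1=(m,0),\qquad k_2=(w(\bp),\bp),\qquad k_{3,4}=-(E,\bp/2\pm\bq).
\]
Then $\sum1/k_i^0=1/m+1/w(\bp)-2/E>0$. For $j>4$ add pairs $k,-k$.
\end{proof}

\rem The right hand side of \eqref{eq:fourth} does not depend on $\chi$. It is the Dirichlet form of the linearized collision operator, evaluated on the shifts $\lambda(\mu_i-\mu_2)/2w$ of the one-particle energy. If $V_1=V_3$, $\mu_1\neq\mu_2$ and $\deg P_2\geq4$, it is strictly positive. In particular, for the $\phi^4$ interaction \eqref{eq:phi4},
\[
e(0,V,0)=\frac{\lambda^4\beta^2P''(0)^2J_4}{192}\mod\lambda^5 ,
\]
so the free KMS state evolved with the interacting dynamics produces entropy at a positive rate.

\rem Part b) does not extend to order $\lambda^5$ in general. This is seen in the mass quench, whose secular terms are discussed in \cite{DFP1,GPS}. Let $V_1=V_3=0$, $P_2=\phi^2/2$ and $\rho(2m)\neq0$. Then $H_2$ is quadratic, and the annihilation operators obey $i\dot a_\bk=(w+A)a_\bk+Na^*_{-\bk}$, where $A=\lambda/2w+O(\lambda^2)$ and $N=\lambda\rho(2w)/2w+O(\lambda^2)$. The coefficients of $N$ are Schwartz by microcausality. Conservation of the total energy of each pair of modes $\pm\bk$ turns \eqref{eq:sigma} into
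\[
\Sigma(t)=\beta\int\frac{d\bk}{(2\pi)^3}\,w\coth\Big(\frac{\beta w}2\Big)\frac{|N|^2}{E^2}\sin^2Et,\qquad E^2=(w+A)^2-|N|^2 .
\]
By stationary phase, the coefficient of $\lambda^5$ is $Ct^{3/2}\sin(2mt+3\pi/4)+O(t^{1/2})$ with $C\neq0$.

\subsection{The range of the vanishing theorem}

We now drop the assumption of evenness and determine all the potentials $V_2$ to which \cite[Theorem 4.4]{DFP2} extends. The obstruction is the frequency shift of a classical anharmonic oscillator.

\begin{theorem}\label{th:dichotomy}
Let $V_2$ be a potential whose polynomial $P_2$ has degree $d$, and let all the interactions have the coupling constant $\lambda$.
\begin{itemize}
\item[a)] If $d\leq1$, then $e(V_1,V_2,V_3)=0$ for all interactions $V_1,V_3$.
\item[b)] If $d\geq2$, let $V_1=V_3$ be the potential $P_1=a^{d-1}\phi+\frac12a^{d-2}\phi^2$. For all but finitely many $a\in\R$, the limit defining $e(V_1,V_2,V_1)$ fails to exist at some order.
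\end{itemize}
\end{theorem}

\begin{proof}
$a)$ Here $H_2$ is affine in $\phi$, so $D_{H_2}$ is the derivative in a direction $\lambda\psi$ with $\psi\in\mathcal P$. Summing \eqref{eq:dyson} we find $\alpha_t^{V_2}X=\alpha_t\big(X(\cdot+\lambda\int_0^t\psi_s\,ds)\big)$. The shift stays bounded in the plane $\mathcal P$. Hence $\Sigma(t)$ is bounded by Theorem \ref{th:state}.

\medskip
$b)$ We first isolate the classical contribution. Count degrees jointly in $a$ and $\phi$. Say that $X=\sum\lambda^rX_r$ has {\it type} $q$ if $\deg X_r\leq q+r(d-2)$ for all $r$. In that case let $X^\cl$ be obtained by keeping the terms for which equality holds, setting $a=1$ and restricting $\phi$ to $\mathcal P$.

In a retarded product of $r+1$ local fields only connected graphs occur. They have at least $r$ lines, and each line lowers the degree by two. Those with exactly $r$ lines are trees, which need no renormalization and give the classical retarded product \cite{DF}. Thus $H_1$ and $H_2$ have type $2$, while $R_{V_i}(\phi(F))$ has type $1$ and
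\[
R_{V_i}(\phi(F))^\cl(\varphi)=\int F(x)\,u_i(x^0;\varphi)\,dx .
\]
Here $u_i(\cdot\,;\varphi)$ equals $\varphi$ in the far past and, $c\neq0$ being the leading coefficient of $P_2$,
\begin{equation}\label{eq:ode}
\ddot u_1+m^2u_1+\lambda\chi\,(1+u_1)=0,\qquad \ddot u_2+m^2u_2+\lambda\chi\,c\,d\,u_2^{d-1}=0 .
\end{equation}

The derivations $D_{H_i}$ preserve types, and only their terms with one line contribute to the classical part. The spatial integral of the commutator function is the commutator function of the harmonic oscillator. Hence $(D_{H_i}X)^\cl=\{X^\cl,H_i^\cl\}$, where the Poisson bracket on $\mathcal P$ is fixed by $\{\varphi(0),\dot\varphi(0)\}=1$. By \eqref{eq:dyson},
\[
(\alpha_t^{V_i}X)^\cl=X^\cl\circ\Psi_t^i,
\]
where $\Psi^i_t$ is the formal Hamiltonian flow of $E_i=E_0+H_i^\cl$, and $E_0=\frac12(\dot\varphi^2+m^2\varphi^2)$. The identity $\alpha_t^VR_V=R_V\alpha_t$ now gives
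\begin{equation}\label{eq:conj}
\Lambda_i(\Psi_t^i\varphi)=(u_i,\dot u_i)(t;\varphi)\quad\text{for }t\geq0,\qquad\text{where }\Lambda_i(\varphi):=(u_i,\dot u_i)(0;\varphi).
\end{equation}
The maps $\Lambda_i$ are invertible as formal series with polynomial coefficients.

\medskip
Next we consider the state. Since $H_1$ is at most quadratic in $\phi$, the components in the proof of Proposition \ref{pr:cumulants} are chains, and only $C_1$ and $C_2$ are nonzero. A chain contributing to $C_1$ has one linear vertex, and a chain contributing to $C_2$ has none. At order $\lambda^r$ their degrees in $a$ are thus at most $1+r(d-2)$ and $r(d-2)$ respectively. It follows that $\omega^{\beta,V_1}$ preserves types, and that
\[
\omega^{\beta,V_1}(X)^\cl=X^\cl(z),\qquad z:=C_1^\cl\in\lambda\mathcal P[[\lambda]].
\]
Invariance of the state gives $\Psi_t^1z=z$. So $z$ is a critical point of $E_1$. By \eqref{eq:conj}, $u_1(t;z)$ is constant for $t\geq0$, and by \eqref{eq:ode} it equals $-\lambda/(m^2+\lambda)$ there.

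We claim that $z\neq0$. The function $v=\lambda^{-1}(m^2+\lambda)u_1(\cdot\,;z)$ satisfies
\[
\ddot v+(m^2+\lambda\chi)v+(m^2+\lambda)\chi=0,\qquad v(t)=-1\quad\text{for }t\geq0 .
\]
The solution of this problem is entire in $\lambda$. For $\lambda=-m^2$ it is a nonzero solution of a homogeneous equation, so it does not vanish identically in the far past. Therefore $z=\lambda^pz_p+O(\lambda^{p+1})$ is a convergent series, with $p\geq1$ and $z_p\neq0$.

\medskip
We can now compute $\Sigma^\cl$. Since $(H_1-H_2)^\cl=E_1-E_2$ and $\Psi^2_t$ conserves $E_2$, equation \eqref{eq:sigma} gives
\[
\Sigma^\cl(t)=\beta\big(E_1(\Psi_t^2z)-E_1(z)\big).
\]
The function $E_1$ is a quadratic polynomial with critical point $z$ and with quadratic part $E_0+O(\lambda)$. Moreover $\Psi_t^2(0)=0$ by \eqref{eq:conj}, so that $\Psi_t^2z=\lambda^pz_p(\cdot+t)+O(\lambda^{p+1})$. Hence
\begin{equation}\label{eq:lowest}
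\Sigma^\cl(t)=2\beta\lambda^{2p}E_0(z_p)(1-\cos mt)+O(\lambda^{2p+1}).
\end{equation}

For $t\geq0$ the function $u=\lambda^{-p}u_2(\cdot\,;z)$ moves in the potential $\frac{m^2}2(u^2+\epsilon u^d)$, with $\epsilon=2c\lambda^{1+p(d-2)}/m^2$. Its initial data are analytic in $\lambda$ and nonzero at $\lambda=0$. Write its energy as $m^2\ell^2/2$ with $\ell=\ell(\lambda)>0$, and put $y=u\sqrt{1+\epsilon u^{d-2}}$. For small $\lambda$ the motion is periodic, with period
\[
\frac1m\int_0^{2\pi}\frac{du}{dy}(\ell\sin\theta)\,d\theta,\qquad
\frac{du}{dy}=1-\frac{d-1}2\,\epsilon y^{d-2}+\frac{(2d-3)(2d-1)}8\,\epsilon^2y^{2d-4}+O(\epsilon^3).
\]
The term of order $\epsilon$ has nonzero integral if $d$ is even. If $d$ is odd its integral vanishes, but that of the term of order $\epsilon^2$ does not. In both cases the frequency is $\varpi(\lambda)=m+\kappa\lambda^r+O(\lambda^{r+1})$ for some $r\geq1$ and $\kappa\neq0$.

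We can write $(u,\dot u)(t)=U(\lambda,\varpi(\lambda)t)$ with $U$ analytic and $2\pi$-periodic in the second variable. By \eqref{eq:conj}, $\Sigma^\cl(t)=\sum_n\lambda^nQ_n(\varpi(\lambda)t)$ with smooth $2\pi$-periodic functions $Q_n$. Comparison with \eqref{eq:lowest} shows that $Q_n=0$ for $n<2p$ and $Q_{2p}(\theta)=2\beta E_0(z_p)(1-\cos\theta)$. The coefficient of $\lambda^{2p+r}$ in $\Sigma^\cl(t)/t$ is therefore
\[
2\beta\kappa E_0(z_p)\sin mt+O(1/t),
\]
which has no limit.

The coefficient of $\lambda^{2p+r}$ in $\Sigma(t)/t$ is a polynomial in $a$ of degree bounded independently of $t$, and the last expression is one of its coefficients. By interpolation, this polynomial can converge only for finitely many $a$.
\end{proof}

\rem If $\rho(m)\neq0$, then $p=1$ by \eqref{eq:first}. For $d=2$ we also have $r=1$, and the limit fails to exist already at order $\lambda^3$. So the evenness assumption cannot be removed from Theorem \ref{th:boltzmann}.

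\section{Conclusion}

Under the free evolution, the KMS state of an even interaction relaxes to a generalized Gibbs ensemble and produces a finite amount of entropy per unit volume, at a rate $O(t^{-3/2})$. The vanishing of the mean entropy production is essentially a property of the free dynamics: among polynomial potentials, it survives for all initial and reference states only in the affine case. For even potentials the leading term is governed by two-body and higher collisions, according to \eqref{eq:fourth}.

All these statements concern formal power series. We expect \eqref{eq:fourth} to describe the times $1\ll mt\ll\lambda^{-2}$ of a resummed theory, but we have not proved this. Such a result would require control of the kinetic limit at all orders in $V_2$.

\appendix

\section{Dispersive estimates}

We use the standard decay estimate for the Klein--Gordon equation in three space dimensions \cite{MSW}, \cite[Section 7.2]{Ho}: there are $C$ and $N$ such that
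\[
\|e^{i\tau w(-i\nabla)}\psi\|_\infty\leq C\langle\tau\rangle^{-3/2}\sum_{|\gamma|\leq N}\|\partial^\gamma\psi\|_1 .
\]
Consequently, for $L$ large, the function $G_\tau(\bx)=\int w^{-L}e^{i\tau w+i\bp\cdot\bx}\,d\bp$ obeys
\begin{equation}\label{eq:G}
\|G_\tau\|_\infty\leq C\langle\tau\rangle^{-3/2},\qquad\|G_\tau\|_2\leq C .
\end{equation}

\begin{proposition}\label{pr:dispersion}
For $\Phi\in\mathscr S(\R^3)$ one has $|\int\Phi\,e^{i\tau w}d\bp|\leq\|\Phi\|\langle\tau\rangle^{-3/2}$. For $j\geq2$ and $\Phi\in\mathscr S(\R^{3j})$, the function
\[
Y(\bq)=\int\delta\Big(\bq-\sum_i\bp_i\Big)\,\Phi(\bp)\,e^{i\sum\tau_iw(\bp_i)}\,d\bp
\]
satisfies, with $\tau=\min_i|\tau_i|$,
\[
\|Y\|_\infty\leq\|\Phi\|\langle\tau\rangle^{-3(j-2)/2},\qquad\|Y\|_1\leq\|\Phi\|\langle\tau\rangle^{-3(j-1)/2}.
\]
In each case $\|\cdot\|$ is a suitable Schwartz seminorm.
\end{proposition}

\begin{proof}
Write $\Phi(\bp)=\prod_iw(\bp_i)^{-L}\int\psi(\by)e^{i\sum\bp_i\cdot\by_i}d\by$, where $\psi\in\mathscr S$ depends continuously on $\Phi$. For $j=1$ the claim follows at once from \eqref{eq:G}. For $j\geq2$,
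\[
\int Y(\bq)e^{i\bq\cdot\bx}\,d\bq=\int\psi(\by)\prod_iG_{\tau_i}(\bx+\by_i)\,d\by .
\]
Estimate two factors in $L^2$ and the others in $L^\infty$. This bounds the $L^1$ norm of the right hand side, and hence $\|Y\|_\infty$. If only one factor is estimated in $L^2$, Plancherel's theorem gives $\|Y\|_2\leq\|\Phi\|\langle\tau\rangle^{-3(j-1)/2}$. Apply this to $\langle\sum\bp_i\rangle^2\Phi$ and use $\|Y\|_1\leq C\|\langle\bq\rangle^2Y\|_2$.
\end{proof}

Consider now a connected graph, possibly with loops. Let $Z$ be the vector space of the assignments of spatial momenta to its lines which are conserved at every vertex. For $\Phi\in\mathscr S(Z)$ put
\begin{equation}\label{eq:osc}
F=\int_Z\Phi\;e^{i\sum_l\tau_lw(\bk_l)} .
\end{equation}
A {\it bundle} is the set of all lines joining two distinct vertices, provided there are at least two of them. It is {\it separating} if its removal disconnects the graph.

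\begin{proposition}\label{pr:bundle}
If $l$ is a loop, then $|F|\leq C\langle\tau_l\rangle^{-3/2}$. If $\{l,l'\}$ is a separating bundle, then $|F|\leq C\langle\tau_l+\tau_{l'}\rangle^{-3/2}$. For any other bundle $\mathsf B$ one has $|F|\leq C\langle\min_{l\in\mathsf B}|\tau_l|\rangle^{-3/2}$. The constant does not depend on any of the $\tau_l$.
\end{proposition}

\begin{proof}
In the first two cases the momentum of $l$ is a free coordinate on $Z$ which enters no other line, except for $l'$, whose momentum is the same up to sign. The first estimate of Proposition \ref{pr:dispersion} applies.

If $\mathsf B$ is separating and has $j\geq3$ lines, their momenta are constrained only by $\sum\bp_i=0$ and do not enter the other lines. We use the bound on $\|Y\|_\infty$.

If $\mathsf B$ is not separating, choose a spanning tree which avoids it. The momenta of the lines outside the tree are coordinates on $Z$. The momenta of the tree depend on those of $\mathsf B$ only through their sum $\bq$. We use the bound on $\|Y\|_1$.

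In all cases the seminorm of $\Phi$ is integrable in the remaining coordinates.
\end{proof}

\section{Time averages of the Dyson series}

\begin{proposition}\label{pr:averages}
Let $\eta$ be an even regular functional, let $H,H',B\in\A$ be even, and put
\[
F_1=\eta(\alpha_{s_0}D_H\alpha_{s_1}B),\qquad F_2=\eta(\alpha_{s_0}D_H\alpha_{s_1}D_{H'}\alpha_{s_2}B).
\]
The limits $L_i=\lim_{s_i\to\infty}$ of these functions exist and commute, and
\begin{equation}\label{eq:av1}
\lim_{t\to\infty}\frac1t\int_{s_0+s_1=t}F_1=L_0L_1F_1 .
\end{equation}
If $L_0L_1L_2F_2=0$, then
\begin{equation}\label{eq:av2}
\lim_{t\to\infty}\frac1t\int_{s_0+s_1+s_2=t}F_2=\int_0^\infty\big(L_1L_2F_2+L_0L_2F_2+L_0L_1F_2\big)(s)\,ds ,
\end{equation}
where each term on the right is a function of the one remaining variable.
\end{proposition}

\begin{proof}
Expand in graphs. The entries of the commutators are the {\it main} vertices, placed at the times $t_a=s_0+\dots+s_{a-1}$, $a\geq1$. The packets of $\eta$ are further vertices, placed at the time $t_0=0$ and joined only to main vertices. Graphs in which the main vertices are not connected among themselves cancel in the commutators. By Proposition \ref{pr:schwartz} and after the spatial integrations, each of the other graphs gives integrals \eqref{eq:osc}, one for each choice of sheets and of the order of the factors. Here $\tau_l$ is, up to sign, the time difference of the endpoints of $l$. Each integral thus has the form
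\[
F=\int_Z\Phi\;e^{i\sum_is_i\Omega_i},
\]
where $\Omega_i$ is a signed sum of some of the $w(\bk_l)$. In particular, $\Omega_i$ is real analytic on $Z$.

All vertices have even degree. Hence no single line disconnects the graph, and no $\bk_l$ vanishes identically on $Z$. For generic $\bk\in Z$ we then have $\Omega_i(R\bk)=cR+O(1/R)$ as $R\to\infty$. So $\Omega_i$ is either identically zero or nonconstant. In the first case $L_iF=F$. In the second $\nabla\Omega_i\neq0$ almost everywhere, and $L_iF=0$ by the Riemann--Lebesgue lemma. The limits therefore exist and commute.

\medskip
We prove \eqref{eq:av1} for each $F$. If $\Omega_0\not\equiv\Omega_1$, the mean of $e^{i(s_0\Omega_0+s_1\Omega_1)}$ over $s_0+s_1=t$ tends to zero almost everywhere. Both sides of \eqref{eq:av1} then vanish, the left one by dominated convergence. If $\Omega_0\equiv\Omega_1$, the mean of $F$ is $\int_Z\Phi e^{it\Omega_0}$, which tends to $L_0L_1F$.

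\medskip
We turn to \eqref{eq:av2}. The integrals with $\Omega_0\equiv\Omega_1\equiv\Omega_2\equiv0$ add up to $L_0L_1L_2F_2=0$ and can be discarded. We claim that each of the others satisfies one of the following conditions:
\begin{itemize}
\item[(I)] $|F|\leq C\langle s_i\rangle^{-3/2}$ for some $i$, uniformly in the other two variables;
\item[(II)] $F=\int_{\R^3}\psi(\bp)\,e^{i(c_0s_0+c_1s_1+c_2s_2)w(\bp)}d\bp$, where $\psi\in\mathscr S$ and at least two of the constants $c_i$ are nonzero.
\end{itemize}

Suppose first that some packet has degree at least four. There are three main vertices, so it is joined to one of them, say $a$, by a bundle. If this bundle is separating, it contains all the lines of the packet. In any case Proposition \ref{pr:bundle} gives $|F|\leq C\langle t_a\rangle^{-3/2}\leq C\langle s_0\rangle^{-3/2}$.

Suppose next that all packets have degree two, and merge the two lines of each packet into one. We obtain a graph on the three main vertices, with even degrees and with the same space $Z$. A line between $a\leq a'$ has $\tau_l=\pm(t_{a'}\pm t_a)$. We apply Proposition \ref{pr:bundle} in three cases.
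\begin{itemize}
\item A loop at $a$ has $\tau_l\in\{0,\pm2t_a\}$. It gives (I) unless $\tau_l\equiv0$.
\item A separating bundle of two lines has $\tau_l+\tau_{l'}\in\{0,\pm2t_a,\pm2t_{a'},\pm2(t_{a'}\pm t_a)\}$. It gives (I) unless $\tau_l+\tau_{l'}\equiv0$.
\item Every other bundle gives (I), because $|\tau_l|\geq t_{a'}-t_a\geq s_a$.
\end{itemize}
If (I) has not been obtained, all bundles have two lines, and loops and bundles carry no phase. The remaining lines form a simple graph on three vertices with even degrees, which is empty or a triangle. If it is empty, all the $\Omega_i$ vanish, and this case was discarded. In a triangle the three lines carry the same momentum up to sign, so $F$ has the form displayed in (II). If only one $c_i$ is nonzero, (I) holds by Proposition \ref{pr:dispersion}. This proves the claim.

\medskip
In case (I), fix $s_i$ and integrate first over the other two variables $s_{i'},s_{i''}$, whose sum is $t-s_i$. After division by $t$ the result is bounded by $C\langle s_i\rangle^{-3/2}$, and it tends to $L_{i'}L_{i''}F$ by the proof of \eqref{eq:av1}. By dominated convergence the left hand side of \eqref{eq:av2} is $\int_0^\infty L_{i'}L_{i''}F\,ds_i$. The other two terms on the right vanish, since $L_iF=0$.

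In case (II) all three terms on the right vanish. Put $\Theta(\tau)=-\int\psi\,w^{-2}e^{i\tau w}d\bp$, so that $F=\Theta''(\sum c_is_i)$. By the Hermite--Genocchi formula, the integral of $F$ over $s_0+s_1+s_2=t$ is the divided difference of $c\mapsto\Theta(tc)$ at the nodes $c_0,c_1,c_2$. This is a fixed linear combination of the numbers $t^n\Theta^{(n)}(c_it)$, with $n$ smaller than the multiplicity of $c_i$. For $c_i\neq0$ they are $O(t^{n-3/2})=O(t^{1/2})$ by Proposition \ref{pr:dispersion}. The node $0$ is at most simple and contributes $O(1)$. Hence the left hand side of \eqref{eq:av2} vanishes as well.
\end{proof}

\end{document}
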